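# A direct proof of the comparison between SL(2)-orbits and Borel–Serre orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Nakayama and Usui completed their fundamental diagram by mapping valuative SL(2)-orbits of mixed Hodge structures injectively to valuative Borel–Serre orbits. We prove their theorem by computing the change of coordinates between the two spaces with orthogonal projections for the Hodge metric. The proof uses no intermediate compactification and no local structure theorem, and it does not assume the pure case.

## 1. Introduction

Let $D$ classify graded-polarized mixed Hodge structures with weight filtration $W$ and fixed Hodge numbers. Put
$$X=D^\star_{\mathrm{SL}(2),\mathrm{val}},\qquad B=D_{\mathrm{BS},\mathrm{val}},$$
and let $X_w,B_w$ be the same spaces for $\mathrm{gr}^W_w$. The definitions are recalled in §2. The following theorem of Kato, Nakayama and Usui supplies the last arrow of their fundamental diagram.

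**Theorem** ([IV, 3.3.2 and Theorem 3.4.4]). *The identity of $D$ extends uniquely to a morphism $\eta^\star:X\to B$ of locally ringed spaces with log structures with sign. Moreover:*

1. *$\eta^\star$ is injective.*
2. *For every family $Q=(Q(w))_w$ of admissible sets of weight filtrations, $\eta^\star$ is a topological embedding on the open set $X(Q)$.*
3. *The following square of topological spaces is cartesian:*
$$\begin{matrix}X&\longrightarrow&B\\ \downarrow&&\downarrow\\ \prod_wX_w&\longrightarrow&\prod_wB_w .\end{matrix}$$

In §7 we deduce the injectivity of the map $\eta:D_{\mathrm{SL}(2),\mathrm{val}}\to B$ of [IV] and the criterion for its continuity. The theorems on nilpotent orbits in [IV, §§4–7] are separate results, neither used nor reproved here.

### Previous proofs

The pure case, as a topological statement, is due to Kato and Usui [KU1, KU2]. The proof in [IV] uses:

- two intermediate spaces, $D^{\star,-}_{\mathrm{SL}(2)}$ and $D^{\star,\mathrm{BS}}_{\mathrm{SL}(2)}$, and a fan of parabolic subgroups;
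- two local structure theorems [IV, 2.3.14, 2.6.19];
- products of valuative spaces and a Kummer base-change lemma [IV, §3.2];
- injectivity and properness in the pure case [KU1, §3];
- a comparison of two topologies, through [KU2, Ch. 10] and [II, §3.4].

The later generalization to other algebraic groups [V, §§3.6–3.10] also uses a fan of parabolic subgroups and an intermediate space. I know of no other proof.

### What is new

The contribution is a proof that uses none of the items above. The charts of the two spaces come from two factorizations of a point of $D$:
$$d=\tau(\beta)\,b=u\,a\,m .$$
The difficulty is that passing from one to the other involves conjugation by an unbounded torus element. Lemma 3 handles this in one direction, and identity (6) handles it in the other. Pure and mixed structures are treated together.

Apart from the construction of the spaces in the statement, we quote three facts:

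- the horospherical decomposition of a symmetric space;
- the Hausdorff property of $D_{\mathrm{BS}}$;
- the properness of the map (2) below, which is the identity map in the pure case.

The flag attached to a valuation in §4 is that of [KU1, §2] and [IV, 2.6.9]. Lemma 2(a) is [KU1, Lemma 3.8], and the idea of recovering an SL(2)-orbit from its torus and base point also comes from [KU1]. We prove everything we need about these.

## 2. The spaces

### 2.1. Valuative spaces

The spaces of orbits are locally subspaces $C$ of real analytic manifolds with corners. Analytic functions on $C$ are restrictions of ambient ones. The log structure with sign is generated by the boundary coordinates $q_1,\dots,q_l\ge0$.

A point $\xi$ of $C_{\mathrm{val}}$ is a point of $C$ together with a value $q^\lambda(\xi)\in[0,\infty]$ for each Laurent monomial, $\lambda\in\mathbb Z^l$. These values must extend those of $1,q_1,\dots,q_l$, and must be multiplicative whenever the product is not $0\cdot\infty$. In the notation $(s,V,h)$ of [IV, §3.1], $V$ consists of the monomials with finite value, and $h$ records the finite nonzero values.

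The topology is that of a closed subset of $C\times[0,\infty]^{\mathbb Z^l}$. Thus $C_{\mathrm{val}}$ is metrizable and proper over $C$. The analytic functions near $\xi$ are the analytic expressions in finitely many functions from $C$ and monomials finite at $\xi$. Those monomials generate the log structure.

All structure sheaves are thus sheaves of functions, as in [IV, 2.6.21] and in the full subcategory $\mathcal C_{\mathbb R}(\mathrm{val})^+$ where [IV] states the theorem.

*To define a morphism from an open subset of $C_{\mathrm{val}}$ to $C'_{\mathrm{val}}$, it suffices to give a map to $C'$ whose coordinates are analytic, and whose boundary coordinates are locally Laurent monomials times positive analytic functions.* Indeed, every Laurent monomial on $C'$ then pulls back to an expression of the same form. Such an expression is continuous with values in $[0,\infty]$, and analytic where it is finite.

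**Lemma 1.** *Let $q_1,\dots,q_l$ be boundary coordinates vanishing at $\xi$, and let*
$$\Lambda=\{\lambda\in\mathbb Z^l:0<q^\lambda(\xi)<\infty\}.$$
*Then $\Lambda$ is a direct summand of $\mathbb Z^l$. For every finite $F\subset\mathbb Z^l$ there is $\nu\in\mathbb Z_{>0}^l$, orthogonal to $\Lambda$, with the following property. For $\lambda\in F$, the number $\langle\nu,\lambda\rangle$ is positive, zero or negative according as $q^\lambda(\xi)$ is $0$, in $(0,\infty)$, or $\infty$.*

*Proof.* Multiplicativity shows that $\Lambda$ is a saturated subgroup. Enlarge $F$ so that it contains the standard basis and $F=-F$. A nonempty sum of exponents of value $0$ has value $0$, so it is not in $\Lambda$. Hence the images in $(\mathbb Z^l/\Lambda)\otimes\mathbb Q$ of the elements of $F$ of value $0$ do not have $0$ in their convex hull. A rational separating form, with denominators cleared, gives $\nu$. ∎

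It follows that **$D$ is dense in each valuative space below**. Each point of the underlying space is an orbit in $D$. The boundary coordinates vanishing at that point identify the orbit with $\mathbb R_{>0}^l$, and the orbit tends to the point as $q\to0$. Choose $c\in\mathbb R_{>0}^l$ with $c^\lambda=q^\lambda(\xi)$ for $\lambda\in\Lambda$. Along $q=c\,\varepsilon^\nu$, as $\varepsilon\to0$, every monomial in $F$ tends to its value at $\xi$.

### 2.2. The period domain

Let $E=\bigoplus E_w$ be the real vector space $\mathrm{gr}^W$. Put $G=\prod_w\mathrm{Aut}(E_w,\langle\,,\rangle_w)$ and $D_{\mathrm{gr}}=\prod_wD(\mathrm{gr}^W_w)$. We use the same letter for an algebraic group and its real points. The standard real coordinates [II, 1.2.5] are
$$D=\{(x,s,\delta):x\in D_{\mathrm{gr}},\ s\in\mathrm{spl}(W),\ \delta\in\mathcal L(x)\}.$$
The spaces $\mathcal L(x)$ form a $G$-equivariant graded subbundle of the trivial bundle with fibre $\mathcal L=W_{-2}\mathrm{End}(E)$.

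For $c>0$, put $c\circ\delta=\sum_kc^k\delta_k$. The compactification $\bar{\mathcal L}$ adds the points $0\circ\delta$ for $\delta\ne0$. An analytic cross-section $\mathcal L^{(1)}$ of this action gives $\bar{\mathcal L}\smallsetminus\{0\}=\mathbb R_{\ge0}\times\mathcal L^{(1)}$. Call the first coordinate $\beta_0$.

Allowing $\delta\in\bar{\mathcal L}(x)$ enlarges $D$ to a manifold with boundary $\hat D$. The group $G$ acts analytically on $\hat D$ by
$$g(x,s,\delta)=(gx,s,\mathrm{Ad}(g)\delta).$$
This action commutes with $\circ$, so it multiplies $\beta_0$ by a positive analytic function of $g$ and the point.

Let $h_x$ be the Hodge metric on $E$; the $E_w$ are mutually orthogonal. For a subspace $U\subset E$, let $\pi_U(x)$ be the $h_x$-orthogonal projection onto $U$. Then $\pi_{gU}(gx)=g\pi_U(x)g^{-1}$. Functions of $x$ are also regarded as functions on $\hat D$.

### 2.3. SL(2)-orbits

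We recall the definitions from [II, §§3.2, 3.5] and [IV, §§2.2–2.3].

A point $p$ of rank $n$ in $S=D_{\mathrm{SL}(2)}(\mathrm{gr}^W)^\sim$ is represented by a base point $r\in D_{\mathrm{gr}}$ and a real homomorphism $\rho:\mathrm{SL}_2^n\to G$, nontrivial on each factor. The differential $\rho_*$ is a morphism for the Hodge structures defined by $(i,\dots,i)$ and $r$. Let $Y_j$ be the image of $\mathrm{diag}(-1,1)$ in the $j$-th factor. The $Y_j$ are linearly independent. Put
$$\tau(t)=\exp\Big(\sum_k(\log t_k)(Y_1+\dots+Y_k)\Big),\qquad t\in\mathbb R_{>0}^n. \tag{1}$$
This is the algebraic homomorphism called $\tau_p^\star$ in [IV]. The representatives of $p$ are the pairs $(\tau(t)\rho\tau(t)^{-1},\tau(t)r)$. Their base points form the torus orbit $Z(p)$.

Let $E_{w,\lambda}\subset E_w$ be the subspace on which $\tau(t)$ acts by $t^\lambda$. The filtrations
$$W^j_k=\bigoplus_{w+\lambda_j\le k}E_{w,\lambda}$$
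are required to be rational. They form the *admissible set* $\Phi=\Phi(p)=\{W^1,\dots,W^n\}$.

The chart around $p$ is $S(\Phi)=\{p':\Phi(p')\subset\Phi\}$. Choose a distance to the $\Phi$-boundary. This is an analytic map $\beta:D_{\mathrm{gr}}\to\mathbb R_{>0}^n$, and it satisfies $\beta(\tau(t)x)=t\beta(x)$. The structure of $S(\Phi)$ is induced by the coordinates
$$\beta(x)\in\mathbb R_{\ge0}^n,\qquad \bar b(x)=\tau(\beta(x))^{-1}x\in D_{\mathrm{gr}},\qquad \pi_{W^j_k}(x)\in\mathrm{End}(E),$$
extended to the boundary by limits along torus orbits. The projections encode the Borel–Serre splittings of the $W^j$, which are their $h_x$-orthogonal splittings.

The chart of $D^\star_{\mathrm{SL}(2)}$ over $S(\Phi)$ is
$$\{(p',b)\in S(\Phi)\times\hat D: b\text{ lies over }\bar b(p')\}.$$
It contains $D$ through $b(d)=\tau(\beta(d))^{-1}d$. Its boundary coordinates are $\beta_1,\dots,\beta_n$ and, near points with $b\notin D$, the function $\beta_0(b)$.

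Let $S_w=D_{\mathrm{SL}(2)}(\mathrm{gr}^W_w)$. By [II, 3.5.9–3.5.10], the natural morphism
$$S\longrightarrow\prod_wS_w \tag{2}$$
is proper. Since $\bar{\mathcal L}$ is compact, the projection
$$\varpi:X\longrightarrow\mathcal S:=\prod_wS_w\times\mathrm{spl}(W)$$
is proper too. By definition, $X(Q)$ is the inverse image of the metrizable open set $\mathcal S(Q)=\prod_wS_w(Q(w))\times\mathrm{spl}(W)$. It contains $D$.

### 2.4. Borel–Serre orbits

Let $P$ be a rational parabolic subgroup of $G^\circ$, with unipotent radical $N$. Let $A_P$ be the identity component of the real points of the maximal $\mathbb Q$-split central torus of $P/N$.

Fix $r\in D_{\mathrm{gr}}$. There is a unique Levi subgroup $M$ of $P$ stable under taking $h_r$-adjoints. The lifting $A\subset M$ of $A_P$ is the *Borel–Serre lifting at $r$*. For $g\in P$, the lifting at $gr$ is its conjugate by $g$.

Write $P=NAM^0$ for the Langlands decomposition. Let $\hat D_M\subset\hat D$ consist of the points whose Hodge metric is $h_{gr}$ for some $g\in M^0$. The Hodge metrics form the symmetric space of $G$. Its horospherical decomposition [BS; BJ, III.1] pulls back to an analytic isomorphism
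$$N\times A\times\hat D_M\xrightarrow{\ \sim\ }\hat D,\qquad (u,a,m)\mapsto uam .$$
The Borel–Serre action of $e\in A_P\cong A$ is $e*(uam)=u(ea)m$. It descends to $D_{\mathrm{gr}}$.

The simple roots $\chi\in\Delta$ identify $A$ with $\mathbb R_{>0}^\Delta$. With the sign convention of [IV], each $\chi^{-1}$ is a weight of $A$ on $\mathrm{Lie}\,N$. Every weight on $\mathrm{Lie}\,N$ is a nonempty product of the $\chi^{-1}$.

The chart of $D_{\mathrm{BS}}$ attached to $P$ is
$$D_{\mathrm{BS}}(P)=N\times\mathbb R_{\ge0}^\Delta\times\hat D_M .$$
This is the definition in [IV, 2.4.2], with the slice $a=1$. A point at which all the roots vanish is an orbit labelled by $P$, so it determines $P$. The space $D_{\mathrm{BS}}$ is Hausdorff [I, Theorem 9.1], and hence so is $B$.

## 3. Two lemmas of linear algebra

Fix $p\in S$, with $\tau$, $Y_j$ and $\Phi$ as above.

**Lemma 2.** *Let $r\in Z(p)$.*

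*(a) The $Y_j$ are self-adjoint for $h_r$.*

*(b) If $Y=\sum c_jY_j$ with $c_1>\dots>c_n>0$, then the pair $(r,Y)$ determines $p$.*

*Proof.* Take the representative $(\rho,r)$. On a Hodge structure of weight $0$, let $J$ act on type $(k,-k)$ by $ik$. Then $\rho_*$ commutes with $J$. On $\mathfrak{sl}_2$,
$$J=\tfrac12\,\mathrm{ad}\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad J\begin{pmatrix}-1&0\\0&1\end{pmatrix}=-\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Hence $J^2Y_j=-Y_j$ and $(\mathrm{ad}\,JY_j)^2Y_j=4Y_j$.

By the first identity, $Y_j$ has only the types $(1,-1)$ and $(-1,1)$, so it anticommutes with the Weil operator. It is also skew for the polarization. This proves (a).

Since distinct factors commute, the second identity gives
$$(\mathrm{ad}\,JY)^2Y_j=4c_j^2Y_j .$$
Thus $Y=\sum c_jY_j$ is the decomposition of $Y$ into eigenvectors, with distinct eigenvalues, of an operator depending only on $(r,Y)$. This recovers $n$, the $c_j$ and the ordered $Y_j$. Finally, $Y_j$ and $JY_j$ are the images of two fixed generators of the $j$-th copy of $\mathfrak{sl}_2$, so they determine $\rho$. ∎

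Call a $\tau$-stable rational subspace $U\subset E$ *good* if $\pi_U$ extends analytically to $S(\Phi)$. The $W^j_k$ are good by the definition of the chart. The $E_w$ are good because their projections are constant.

**Lemma 3.** *Sums and intersections of good subspaces are good.*

*Proof.* Let $U,U'$ be good, and let $R(x)$ be one of the operators
$$\pi_U(x)+\pi_{U'}(x),\qquad 2-\pi_U(x)-\pi_{U'}(x).$$
These are self-adjoint and positive semidefinite for $h_x$. Their kernels are $(U+U')^\perp$ and $U\cap U'$ respectively, so $k=\dim\ker R(x)$ is constant. Write $\det(z-R(x))=z^kf_x(z)$. The coefficients of $f_x$ are analytic on $D_{\mathrm{gr}}$, and $f_x(0)\neq0$. The orthogonal projection onto the kernel is
$$f_x(R(x))/f_x(0).$$

Because $U$ and $U'$ are $\tau$-stable, $R(x)$ is conjugate to $R(\bar b(x))$. Therefore $f_x=f_{\bar b(x)}$. The map $\bar b$ is analytic on $S(\Phi)$ and takes its values in $D_{\mathrm{gr}}$ itself. So $f_x$ extends analytically to $S(\Phi)$, with nowhere vanishing constant term. Since $R$ extends by hypothesis, so does the projection. ∎

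## 4. Construction of the morphism

Fix $\xi\in X$ over $p\in S$. Put
$$\Lambda=\{\lambda\in\mathbb Z^n:0<\beta^\lambda(\xi)<\infty\},\qquad T=\{t\in\mathbb R_{>0}^n:t^\lambda=1\text{ for all }\lambda\in\Lambda\}.$$
Choose a projection $\mathrm{pr}:\mathbb Z^n\to\Lambda$, and define $c$ by $c^\lambda=\beta^{\mathrm{pr}(\lambda)}$. Near $\xi$, this is an analytic function with values in $\mathbb R_{>0}^n$. For $d\in D$ we obtain
$$d=\tau(t)\,y,\qquad t=\beta/c\in T,\qquad y=\tau(c)\,b . \tag{3}$$
The function $y$ extends to a morphism from a neighbourhood of $\xi$ to $\hat D$. Let $r\in Z(p)$ be the point under $y(\xi)$.

**The parabolic subgroup.** Apply Lemma 1 to $\beta_1,\dots,\beta_n$, with $F$ the set of differences of weights of $\tau$ on $E$. Let $e_i$ be the projection onto the sum of the weight spaces with $\langle\nu,\lambda\rangle=i$. Put $U_i=\bigoplus_{i'\le i}e_{i'}E$. Since all $\nu_j$ are positive,
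$$U_i=\sum_w\ \sum_{\langle\nu,\lambda\rangle\le i}\Big(E_w\cap\bigcap_jW^j_{w+\lambda_j}\Big).$$
By Lemma 3, every $U_i$ is good.

This flag is rational and comes from a cocharacter of $G^\circ$. Its stabilizer $P$ in $G^\circ$ is therefore a rational parabolic subgroup. Use the coordinates of §2.4 for $P$ and $r$. By Lemma 2(a), the Levi subgroup $M$ is the centralizer of the $e_i$. It contains the image of $\tau$.

By the choice of $\nu$, any two weights in $e_iE$ differ by an element of $\Lambda$. Thus $T$ acts by scalars on each $U_i/U_{i-1}$. Inside $P/N\subset\prod_i\mathrm{GL}(U_i/U_{i-1})$, a torus of such scalars is central and $\mathbb Q$-split. Hence
$$\tau(T)\subset A .$$

**The coordinates $a$ and $m$.** Since $A$ normalizes $N$, equation (3) gives
$$a(d)=\tau(t)\,a(y),\qquad m(d)=m(y). \tag{4}$$
In particular, $m$ extends to a morphism near $\xi$.

Let $\chi\in\Delta$. Since $A$ commutes with $\tau$, the $\chi^{-1}$-weight space in $\mathrm{Lie}\,N$ contains a $\tau$-eigenvector. Its $\tau$-weight is $-\lambda$ for some $\lambda\in F$ with $\langle\nu,\lambda\rangle>0$. Therefore
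$$\chi(a(d))=\beta^\lambda\cdot c^{-\lambda}\chi(a(y)).$$
This is a monomial vanishing at $\xi$, times a positive analytic function.

**The coordinate $u$.** The spaces $e_iE$ are orthogonal for the Hodge metric of $am$. At $d=uam$ we therefore have $\pi_{U_i}-\pi_{U_{i-1}}=ue_iu^{-1}$. Since $e_iu^{-1}e_i=e_i$,
$$u=\sum_i\big(\pi_{U_i}-\pi_{U_{i-1}}\big)e_i . \tag{5}$$
The $U_i$ are good, so $u$ extends analytically to $S(\Phi)$, with values in the closed submanifold $N\subset\mathrm{End}(E)$. It equals $1$ on $Z(p)$, and hence at $p$.

By §2.1, these formulas extend the identity of $D$ to a morphism from a neighbourhood of $\xi$ to $B$. Since $D$ is dense and $B$ is Hausdorff, the local extensions are unique and glue. **This constructs $\eta^\star$.**

At $\zeta=\eta^\star(\xi)$, all the roots vanish, $u=1$, and $m=y(\xi)$. Moreover $a(y(\xi))=1$. So by (4), every Laurent monomial in the roots that is trivial on $\tau(T)$ has value $1$ at $\zeta$.

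## 5. The reverse change of coordinates

**Proposition 4.** *A net in $D$ that converges to $\zeta=\eta^\star(\xi)$ in $B$ converges to $\xi$ in $X$.*

*Proof.* Keep the notation of §4. All limits are taken as $d=uam\in D$ tends to $\zeta$. It suffices to show that each coordinate of $X$ at $\xi$, including each Laurent monomial, has a limit. That limit must then be its value at $\xi$, because some sequence in $D$ tends to $\xi$, and hence also to $\zeta$.

The homomorphism $\tau:T\to A$ is injective, so it induces a surjection of algebraic character groups tensored with $\mathbb Q$. A section of this surjection gives a factorization
$$a=\tau(\tilde t)\,a',\qquad \tilde t\in T.$$
The coordinates of $\tilde t$ and $a'$ are monomials with rational exponents in the $\chi(a)$. Those of $a'$ are trivial on $\tau(T)$, so $a'\to1$.

Write $\theta=\tau(\tilde t)$. All the roots tend to $0$, so $\mathrm{Ad}(\theta^{-1})$ tends to $0$ on $\mathrm{Lie}\,N$. Since $u\to1$,
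$$\theta^{-1}u\theta\to1,\qquad \theta^{-2}u^{-1}\theta^2\to1 .$$

*The coordinates $\beta$ and $b$, and the monomials.* We have
$$\tilde y:=\theta^{-1}d=(\theta^{-1}u\theta)\,a'm\longrightarrow y(\xi)\quad\text{in }\hat D,$$
and
$$\beta(d)=\tilde t\,\beta(\tilde y),\qquad b(d)=\tau(\beta(\tilde y))^{-1}\tilde y .$$
Here $\beta(\tilde y)$ converges in $\mathbb R_{>0}^n$. Thus $b(d)=gm$ with $g$ convergent in $G$, and $b(d)$ converges. If $b(\xi)\notin D$, the ratio $\beta_0(b(d))/\beta_0(m)$ has a finite positive limit.

Hence every Laurent monomial in the boundary coordinates at $\xi$ is a product of two factors. One is a rational power of a Laurent monomial in the boundary coordinates at $\zeta$. The other has a finite positive limit. The product therefore has a limit in $[0,\infty]$.

*The projections.* Let $x$ be the point under $d$. Write $h_x(v,v')=h_r(H_xv,v')$, and take adjoints with respect to $h_r$. Then $H_{gx}=(g^{-1})^*H_xg^{-1}$. The operator $\theta$ is self-adjoint and centralizes $M$, so it commutes with $H_{a'm}$. From $d=u\theta a'm$ we get
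$$K:=\theta^2H_x=(\theta^{-2}u^{-1}\theta^2)^*\,H_{a'm}\,u^{-1}\longrightarrow1 . \tag{6}$$

Let $U=W^j_k$ and $e=\pi_U(r)$. The vector $\pi_U(x)v\in U$ is characterized by
$$eH_x\big(v-\pi_U(x)v\big)=0 .$$
Since $e$ commutes with $\theta$, we may replace $H_x$ by $K$ in this equation. Thus
$$\pi_U(x)=(eK|_U)^{-1}eK\longrightarrow e .$$
This accounts for all the coordinates. ∎

## 6. Proof of assertions 1–3

### Injectivity

Suppose $\eta^\star(\xi)=\eta^\star(\xi')=\zeta$. Use primes for the data of §4 attached to $\xi'$. The roots of $P$ and those of $P'$ all vanish at $\zeta$, so $P=P'$.

Choose a sequence $d_k\in D$ tending to $\xi$. By Proposition 4, it also tends to $\xi'$. It suffices to prove $p=p'$, since then $\xi$ and $\xi'$ lie in one Hausdorff chart.

Let $x_k\in D_{\mathrm{gr}}$ lie under $d_k$. Let $t_k\in T$ and $t'_k\in T'$ be given by (3); all their coordinates tend to $0$. Write $\bar\tau:T\to A_P$ and $\bar\tau':T'\to A_P$ for the maps induced by $\tau$ and $\tau'$. By (4) and $u(d_k)\to1$, and likewise for $\xi'$,
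$$\bar\tau(t_k)^{-1}*x_k\to r,\qquad \bar\tau'(t'_k)^{-1}*x_k\to r' .$$
Comparing $a$-coordinates shows that $\bar\tau(t_k)\bar\tau'(t'_k)^{-1}$ converges to some $e\in A_P$, and that $r'=e*r$.

By the definition of $\Lambda$, an algebraic character of $A_P$ is trivial on $\bar\tau(T)$ exactly when it has a finite positive limit along $\bar\tau(t_k)$. The same holds with primes. The two sequences have convergent ratio, so
$$\bar\tau(T)=\bar\tau'(T').$$
This closed subgroup contains $e$. Hence $r'\in\tau(T)r\subset Z(p)$, and the Borel–Serre liftings at $r$ and $r'$ coincide.

We can therefore write $\tau(t_k)=\tau'(t''_k)$, where $t''_k/t'_k$ converges in $T'$. For large $k$, every coordinate of $t_k$ and of $t''_k$ is less than $1$. By (1),
$$-\log\tau(t_k)=\sum_jc_jY_j=\sum_jc'_jY'_j,$$
and both sequences of coefficients are positive and strictly decreasing. Lemma 2(b), applied at $r'\in Z(p)\cap Z(p')$, gives $p=p'$. This proves assertion 1.

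### A consequence of properness

The remaining two assertions use the following observation.

(†) *Let $(\xi_\alpha)$ be a net in $X$ such that $\varpi(\xi_\alpha)$ converges and $\eta^\star(\xi_\alpha)\to\zeta$. Then $\zeta$ has a preimage in $X$, and $\xi_\alpha$ converges to it.*

Indeed, since $\varpi$ is proper, every subnet has a convergent subnet. Its limit maps to $\zeta$, because $B$ is Hausdorff. By injectivity there is only one possible limit.

### The topology of $X(Q)$

Let $\xi_\alpha,\xi\in X(Q)$ with $\eta^\star(\xi_\alpha)\to\eta^\star(\xi)$. Let $C$ be a closed neighbourhood of $\varpi(\xi)$ in $\mathcal S(Q)$. By Proposition 4, there is an open neighbourhood $O$ of $\eta^\star(\xi)$ with $\varpi(O\cap D)\subset C$. By density of $D$,
$$\varpi\big(X(Q)\cap(\eta^\star)^{-1}(O)\big)\subset C .$$
As $\mathcal S(Q)$ is metrizable, such sets $C$ form a neighbourhood basis. So $\varpi(\xi_\alpha)\to\varpi(\xi)$, and (†) gives $\xi_\alpha\to\xi$. This proves assertion 2.

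### The cartesian square

The square commutes, since $D$ is dense and the $B_w$ are Hausdorff. Let $\mathcal F$ be the topological fibre product, and let $j:X\to\mathcal F$ be the induced continuous map. Assertion 1, applied to $D$ and to each $\mathrm{gr}^W_w$, shows that $j$ and the projection $\mathcal F\to B$ are injective.

Let $((\xi_w)_w,\zeta)\in\mathcal F$, and choose $d_k\in D$ tending to $\zeta$. By Proposition 4 for $\mathrm{gr}^W_w$, the $w$-th graded piece of $d_k$ tends to $\xi_w$. The splitting $\mathrm{spl}_W(d_k)$ converges, since it is a coordinate on $D_{\mathrm{BS}}$. Hence $\varpi(d_k)$ converges. By (†), $\zeta$ lies in the image of $\eta^\star$. So $j$ is bijective.

The inverse images $\mathcal F(Q)$ of the sets $\prod_wS_w(Q(w))$ form an open cover of $\mathcal F$, and $j^{-1}(\mathcal F(Q))=X(Q)$. By assertion 2, the composite $X(Q)\to\mathcal F(Q)\to B$ is an embedding. Thus $j^{-1}$ is continuous on every $\mathcal F(Q)$. This proves assertion 3 and completes the proof of the Theorem. ∎

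## 7. The map $\eta$

Put $X^{II}=D^{II}_{\mathrm{SL}(2),\mathrm{val}}$. The charts of $D^{II}_{\mathrm{SL}(2)}$ are those of §2.3, except that the $\delta$-component $\delta^\star$ of $b$ is replaced by
$$\delta^{II}=\sigma^{-1}\circ\delta^\star,\qquad \sigma=\beta_1\cdots\beta_n .$$
As in [IV, §§2.5, 3.5], this formula connects the Theorem with the original fundamental diagram.

**Corollary.** *The identity of $D$ extends to a proper surjective morphism $\kappa:X\to X^{II}$, which has a canonical set-theoretic section $\ell$. The map $\eta=\eta^\star\ell:X^{II}\to B$ is injective. It is continuous if and only if all $\mathcal L(x)$ vanish or $S=D_{\mathrm{gr}}$.*

*Proof.* Where $\delta^\star\in\mathcal L$, the function $\delta^{II}=\sum_{k\le-2}\sigma^{-k}\delta^\star_k$ is analytic. Where $\delta^\star\ne0$, write $\delta^\star=\beta_0\circ\delta^{(1)}$ with $\delta^{(1)}\in\mathcal L^{(1)}$. Then $\delta^{II}=(\beta_0/\sigma)\circ\delta^{(1)}$. Near each such point of $X$, one of the monomials $\beta_0/\sigma$ and $\sigma/\beta_0$ is finite. In the first case, it is the boundary coordinate of $\delta^{II}$. In the second, $\delta^{II}$ is a polynomial in it.

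These local morphisms glue, since $D$ is dense and $X^{II}$ is separated over $S\times\mathrm{spl}(W)$. The resulting morphism $\kappa$ is proper, since $X$ is proper over that base. Its image is closed and contains $D$, so it is surjective.

Where $\delta^{II}\neq0$, the formula $\delta^\star=\sigma\circ\delta^{II}$ defines a morphism $\ell$. The loci $\delta^{II}=0$ and $\delta^\star=0$ are both $S_{\mathrm{val}}\times\mathrm{spl}(W)$, and there $\ell$ is this identification. Then $\kappa\ell=\mathrm{id}$, so $\eta$ is injective by the Theorem.

In the two cases listed, the charts of $X$ and $X^{II}$ coincide and $\eta=\eta^\star$. Otherwise choose $p$ of positive rank, $r\in Z(p)$, $s\in\mathrm{spl}(W)$ and $0\ne\delta\in\mathcal L(r)$. Let $t=(\varepsilon,\dots,\varepsilon)$ tend to $0$. The paths $\tau(t)(r,s,\delta)$ and $\tau(t)(r,s,0)$ have the same limit in $X^{II}$. They have distinct limits in $X$, and hence in $B$. So $\eta$ is not continuous. ∎

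## References

[BJ] A. Borel and L. Ji, *Compactifications of Symmetric and Locally Symmetric Spaces*, Birkhäuser, 2006.

[BS] A. Borel and J.-P. Serre, Corners and arithmetic groups, *Comment. Math. Helv.* 48 (1973), 436–491.

[KU1] K. Kato and S. Usui, Borel–Serre spaces and spaces of SL(2)-orbits, *Adv. Stud. Pure Math.* 36 (2002), 321–382.

[KU2] K. Kato and S. Usui, *Classifying Spaces of Degenerating Polarized Hodge Structures*, Ann. of Math. Stud. 169, Princeton University Press, 2009.

The following are parts of K. Kato, C. Nakayama and S. Usui, *Classifying spaces of degenerating mixed Hodge structures*.

[I] Borel–Serre spaces, *Adv. Stud. Pure Math.* 54 (2009), 187–222.

[II] Spaces of SL(2)-orbits, *Kyoto J. Math.* 51 (2011), 149–261.

[IV] The fundamental diagram, *Kyoto J. Math.* 58 (2018), 289–426. Numbering follows arXiv:1602.00811.

[V] Extended period domains and algebraic groups, arXiv:2107.03561.
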